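\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ls}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{Rothschild--Stein estimates for nonsmooth\\ vector fields under sharp assumptions\thanks{\textbf{AMS Classification}: 35H20, 35B45, 53C17. \textbf{Keywords}: nonsmooth H\"ormander vector fields, $L^p$ estimates, Schauder estimates, lifting.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L=\sum X_j^2+X_0$ be built on Lipschitz vector fields satisfying H\"ormander's condition at step $r$. We show that the $L^p$ estimates of Rothschild and Stein hold, for $1<p<\infty$ and with the full gain of $2/r$ derivatives, as soon as the derivatives of the coefficients which enter the commutators are bounded. The commutators of highest order may be discontinuous. This regularity threshold is sharp, and under it the estimates are equivalent to the bound $d(x,y)\le C|x-y|^{1/r}$ for the control distance. We also obtain Schauder estimates and local solvability.
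\end{abstract}

\section*{Introduction}

This paper is about the regularity theorem of Rothschild and Stein \cite{RS}, which we first recall. Let $X_0,X_1,\dots,X_n$ be smooth real vector fields in a domain of $\R^N$, and let
\[
L=\sum_{j=1}^nX_j^2+X_0 .
\]
Give weight two to $X_0$ and weight one to the other fields. If the commutators of weight at most $r$ span $\R^N$, then $L$ is hypoelliptic \cite{H}, and for $1<p<\infty$ one has, locally,
\begin{equation}\label{RS}
\sum_{j,j'}\|X_jX_{j'}u\|_p+\|X_0u\|_p+\|u\|_{H^{2/r,p}}\le C\big(\|Lu\|_p+\|u\|_p\big).
\end{equation}
There are similar estimates in H\"older spaces. See \cite{BZ} for a detailed treatment of the second derivatives in the presence of a drift. The lifting and approximation theorem was devised in order to prove \eqref{RS}.

The hypothesis involves only $r-1$ derivatives of the coefficients, but the classical proof uses many more. Bramanti, Brandolini and Pedroni asked in \cite{BBP1} how much of the theory, and in particular of the $L^p$ and H\"older estimates for $X_jX_{j'}u$, survives when one assumes only the derivatives needed to form the commutators. The first order theory (balls, doubling, Poincar\'e's inequality) was developed in \cite{BBP1} and by Montanari and Morbidelli \cite{MM1,MM2}. Lifting and approximation were extended to $C^{r-1,\alpha}$ fields in \cite{BBP2}, which is our starting point. With Manfredini, the same authors then constructed a local fundamental solution \cite{BBMP}. For $C^{r,\alpha}$ fields they also produced a solution of $Lu=f$ with H\"older continuous second derivatives. They point out that the nonsmooth map $\Theta$ is too irregular in one of its variables for the proof of \eqref{RS} to be repeated. The other second order results known to us concern special structures, such as Levi-type and minimal surface equations \cite{CLM,CCM} or Kolmogorov chains \cite{Me,CHM}. As far as we know, \eqref{RS} has remained open for general systems of class $C^{r-1,\alpha}$.

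We prove \eqref{RS} under a weaker assumption. It is enough that
\[
X_1,\dots,X_n\in W^{r-1,\infty},\qquad X_0\in W^{r-2,\infty}\cap W^{1,\infty},
\]
and all these derivatives but one may be taken along the fields themselves. The commutators of weight $r$ are then only bounded and measurable, and H\"ormander's condition is understood in a sense modelled on the set-valued brackets of Rampazzo and Sussmann \cite{RaSu} (see also \cite{FR}). For instance, the result applies to
\[
\partial_x^2+(\partial_y+b\,\partial_t)^2\quad(r=2),\qquad \partial_x^2+b\,\partial_y-\partial_t\quad(r=3),
\]
for every Lipschitz function $b(x,y,t)$ with $\partial_xb\ge c>0$ a.e. Such operators need not be small perturbations of smooth ones at any scale.

The main results are the $L^p$ estimates (Thm.~\ref{Lp}) and the Schauder estimates (Thm.~\ref{Sch}), both as regularity theorems for weak solutions; a metric characterization of the systems for which \eqref{RS} holds (Thm.~\ref{char}); and local solvability (Cor.~\ref{solv}). An example in \S\ref{examples} shows that \eqref{RS} can fail for coefficients which belong to $W^{r-1,m}$ for every $m<\infty$.

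The strategy and the plan are as follows. The statements are in \S1. In \S2 we lift the fields to $G\times\R^N$, where $G$ is a nilpotent group which records only the commutators of weight \emph{less than} $r$, and all the Euclidean directions get weight $r$. The remainders in this approximation are not small, but they involve only Euclidean derivatives. After the tools of \S3, the problem therefore splits in two. In \S4 we prove the gain of $2/r$ Euclidean derivatives, one frequency at a time, by a weighted energy estimate. In \S5 we show that this gain controls $X_jX_{j'}u$, with no rank condition at all. Solvability and sharpness are treated in \S6.

Several ingredients are borrowed. The approximate action of $G$ is the Euler scheme of rough path theory, and Theorem~\ref{approx}(a) is its standard error estimate \cite{FV}. Averages along such an action are used for smooth fields in \cite{CNSW}. The lower square function estimate follows Coifman's argument \cite{DJS}, and Lemma~\ref{Fol} is in substance in \cite{CGGP}. The metric condition is that of Fefferman and Phong \cite{FP}, who showed that it characterizes $L^2$ subellipticity for smooth operators without drift.

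\section{Assumptions and main results}

\subsection{Assumptions and notation}

Let $\Omega\subset\R^N$ be open, and let $n\ge1$, $r\ge2$ be integers. The real vector fields $X_0,\dots,X_n$ have locally Lipschitz coefficients in $\Omega$. The indices $i,i'$ run from $0$ to $n$, and $j,j'$ from $1$ to $n$. The weights are $s_0=2$ and $s_j=1$. For a word $I=(i_1,\dots,i_m)$ put
\[
|I|=s_{i_1}+\dots+s_{i_m},\quad X_I=X_{i_1}\cdots X_{i_m},\quad X_{[I]}=[X_{i_1},[\dots,X_{i_m}]\dots].
\]
Let $\W$ consist of the words of weight at most $r-1$, the empty one included, together with the word $(0)$. Define $\R^N$-valued functions by $c_\emptyset(x)=x$ and $c_{iI}=X_ic_I$. Thus $c_i$ is the vector of coefficients of $X_i$.

\medskip
\noindent\textbf{Assumption (A).} For every $I\in\W$ the function $c_I$ is locally Lipschitz.
\medskip

This holds if $X_j\in W^{r-1,\infty}_{loc}$ and $X_0\in W^{r-2,\infty}_{loc}\cap W^{1,\infty}_{loc}$. Under (A), $X_{[I]}$ is locally Lipschitz for $|I|<r$ and locally bounded for $|I|=r$.

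\medskip
\noindent\textbf{Assumption (H).} For every $x_0\in\Omega$ and every unit vector $\nu$ there are a word $I$ with $1\le|I|\le r$, a sign, and $c>0$ such that $\pm\nu\cdot X_{[I]}\ge c$ a.e.\ near $x_0$.
\medskip

When the commutators are continuous, (H) is exactly H\"ormander's condition of step $r$.

A \emph{curve of size} $\delta$ is an absolutely continuous $y:[0,1]\to\Omega$ with $\dot y=\sum a_i(t)c_i(y)$, where the controls satisfy $|a_i|\le\delta^{s_i}$. The control distance $d(x,y)\in[0,\infty]$ is the infimum of the sizes of the curves from $x$ to $y$.

\medskip
\noindent\textbf{Assumption (B).} Every point of $\Omega$ has a neighborhood in which $d(x,y)\le C|x-y|^{1/r}$ for some $C$.
\medskip

For $v\in L^1_{loc}$, $X_iv$ is the distribution $\dv(vc_i)-v\dv c_i$. We call $u$ a \emph{weak solution} of $Lu=f$ if $u$ and the $X_ju$ belong to $L^m_{loc}$ for some $m>1$, and $\sum X_j(X_ju)+X_0u=f$. We write $H^{s,p}$ for the Bessel potential spaces, and $C^\alpha_X$ for the space of bounded functions which are $\alpha$-H\"older continuous with respect to $d$. In the proofs all solutions are real.

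\subsection{Statement of the results}

Let $\Omega'\Subset\Omega''\Subset\Omega$ be open sets.

\begin{theorem}[$L^p$ estimates]\label{Lp}
Assume (A), and either (H) or (B). Let $1<p<\infty$, and let $u$ be a weak solution of $Lu=f\in L^p_{loc}(\Omega)$. Then
\begin{multline*}
\sum_{|I|\le2}\|X_Iu\|_{L^p(\Omega')}+\|u\|_{H^{2/r,p}(\Omega')}+\sum_j\|X_ju\|_{H^{1/r,p}(\Omega')}\\
\le C\big(\|f\|_{L^p(\Omega'')}+\|u\|_{L^p(\Omega'')}\big)<\infty .
\end{multline*}
\end{theorem}

\begin{theorem}[Schauder estimates]\label{Sch}
Assume (A), and either (H) or (B). Let $0<\alpha<1$. If $r=2$, assume also that $X_1,\dots,X_n\in C^{1,\alpha}_{loc}$. Then every weak solution of $Lu=f\in C^\alpha_{X,loc}(\Omega)$ satisfies
\[
\sum_{|I|\le2}\|X_Iu\|_{C^\alpha_X(\Omega')}\le C\big(\|f\|_{C^\alpha_X(\Omega'')}+\|u\|_{L^\infty(\Omega'')}\big)<\infty .
\]
\end{theorem}

\begin{theorem}\label{char}
Assume (A). Each of the following implies (B):
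\begin{enumerate}
\item[(i)] Assumption (H);
\item[(ii)] for each compact subset of $\Omega$ there is $C$ such that
\[
\|u\|_{H^{2/r,2}}\le C\Big(\|Lu\|_2+\|u\|_2+\sum_j\|X_ju\|_2\Big)
\]
for all $u$ supported in that set with $u,X_ju,Lu\in L^2$.
\end{enumerate}
Hence (B) is necessary and sufficient for the conclusion of Theorem~\ref{Lp}.
\end{theorem}

\begin{corollary}\label{solv}
Assume (A), and either (H) or (B). Every point has a neighborhood $B$ in which $Lu=f$ has a weak solution for each $f\in L^2(B)$.
\end{corollary}

\subsection{Preliminary reductions}

Put $K=\overline{\Omega''}$, and multiply the fields by a function in $C_0^\infty(\Omega)$ equal to $1$ near $K$. By the Leibniz and chain rules (A) is preserved. So from now on the $c_I$, $\emptyset\ne I\in\W$, are bounded and Lipschitz on $\R^N$. When (B) is assumed, we use it in the form
\begin{equation}\label{B}
d(x,y)\le C_0|x-y|^{1/r}\qquad\text{for }x\in K,\ |x-y|\le1/C_0 .
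\end{equation}

\noindent\textbf{Dependence of the constants.} The constants in $\ls$ and $O(\cdot)$ depend on the fields only through the $W^{1,\infty}$ norms of these $c_I$ and through $C_0$, and through the $C^{1,\alpha}$ norms where these are assumed. They may depend on $N,n,r$, on the exponents, on the domains and on fixed auxiliary functions. In the proof of Theorem~\ref{char} they also depend on its hypotheses.
\medskip

Let $v_\eps$ denote Euclidean mollification. By Friedrichs' lemma, $X_iv_\eps\to X_iv$ in $L^p$ if $v,X_iv\in L^p$ and $p<\infty$. If $v$ is Lipschitz, then $X_iv_\eps-(X_iv)_\eps\to0$ uniformly. This gives the following \emph{chain rule}. If $v$ is Lipschitz and $|X_iv-b_i|\le m_i$ a.e.\ near a curve with controls $a_i$, where $b_i,m_i$ are continuous, then
\[
\Big|\frac d{dt}v(y)-\sum a_ib_i(y)\Big|\le\sum|a_i|\,m_i(y)\qquad\text{for a.e. }t .
\]
Pointwise inequalities involving derivatives are meant almost everywhere.

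\section{Lifting and approximation for Lipschitz vector fields}

\subsection{An approximate action of a homogeneous group}

Consider the algebra with basis $\{\xi_I\}_{I\in\W}$, where $\xi_I\xi_J=\xi_{IJ}$ if $IJ\in\W$ and $\xi_I\xi_J=0$ otherwise. For an element $a=\sum a^I\xi_I$ put $c_a=\sum a^Ic_I$. The $\xi_i$ generate a nilpotent Lie algebra, whose exponential $G$ is a group inside the algebra. We use exponential coordinates on $G$, so Lebesgue measure is bi-invariant.

The dilations $\xi_I\mapsto t^{|I|}\xi_I$, written $g\mapsto tg$, make $G$ a homogeneous group of homogeneous dimension $Q_G\ge3$. For $r=2$ it is the abelian group $\R^{n+1}$. Let $Y_i$ and $Y_i^R$ be the left and right invariant fields generated by $\xi_i$. Let $\|g\|$ be the control distance of $g$ from the identity with respect to the $Y_i$. It is a homogeneous norm.

Define
\[
\gamma_g(x)=x+\chi(g)\big(c_g(x)-x\big).
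\]
Here $\chi\in C_0^\infty(G)$ equals $1$ near the identity, and its support is so small that
\begin{equation}\label{bilip}
\|\gamma_g-\mathrm{id}\|_\infty+\operatorname{Lip}(\gamma_g-\mathrm{id})\le\min(\tfrac12,C\|g\|).
\end{equation}
Put $r_i=\max(r-s_i,1)$.

\begin{theorem}[Approximation]\label{approx}
Assume (A).
\begin{enumerate}
\item[(a)] Let $y(t)$ be a curve of size $\delta$ starting at $x$, and $g(t)$ the curve in $G$ with the same controls starting at the identity. Then $|y(t)-\gamma_{g(t)}(x)|\ls\delta^r$.
\item[(b)] $|Y_i\gamma_g(x)-c_i(\gamma_g(x))|+|X_i\gamma_g(x)-Y_i^R\gamma_g(x)|\ls\min(1,\|g\|^{r_i})$.
\item[(c)] $|\gamma_{g'}(\gamma_g(x))-\gamma_{gg'}(x)|\ls\min(\|g\|,\|g'\|)\max(\|g\|,\|g'\|)^{r-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (a) and (b) are trivial unless $\delta$ and $\|g\|$ are small, and then $\gamma_g=c_g$. For $J\in\W$ let $R_J(t)=c_J(y(t))-c_{g(t)\xi_J}(x)$. We have $R_J(0)=0$ and $\dot g=g\sum a_i\xi_i$. If $iJ\notin\W$, then $s_i\ge r-|J|$. So the chain rule gives
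\[
\dot R_J=\sum_{i:\,iJ\in\W}a_iR_{iJ}+O(\delta^{r-|J|}).
\]
By downward induction on $|J|$ we get $|R_J|\ls\delta^{r-|J|}$. For $J=\emptyset$ this is (a).

Since $Y_ic_g=c_{g\xi_i}$, the case $J=(i)$ with $\delta=2\|g\|$, together with (a), bounds the first term of (b) by $C\|g\|^{r-s_i}$. If $r=2$ and $i=0$, that term is $|c_0(x)-c_0(\gamma_g(x))|\ls\|g\|$. For the second term, $X_ic_g-c_{\xi_ig}$ is the sum of $g^IX_ic_I$ over the $I\in\W$ with $iI\notin\W$. All these words have weight at least $r_i$.

By \eqref{bilip}, in (c) we may assume $\min(\|g\|,\|g'\|)\le1$. Suppose first that $\|g'\|\le\|g\|$, and join the identity to $g'$ by a curve $g'(t)$ of size $2\|g'\|$. By (b), $\gamma_{gg'(t)}(x)$ solves the control equation for the $X_i$, starting at $\gamma_g(x)$, up to an error $O(\|g'\|\|g\|^{r-1})$. Gronwall's lemma and (a) give (c).

If $\|g\|\le\|g'\|$, join the identity to $g$ by a curve $g(t)$ of size $2\|g\|$, and let $y(t)$ be as in (a). By the second estimate in (b), the derivative of $\gamma_{g(t)^{-1}gg'}(y(t))$ is $O(\|g\|\|g'\|^{r-1})$. Its values at $t=0$ and $t=1$ are $\gamma_{gg'}(x)$ and $\gamma_{g'}(\gamma_g(x))+O(\|g\|^r)$.
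\end{proof}

\subsection{The lifted space and the map $\Theta$}

For $z=(g,h)\in G\times\R^N$ set
\[
\|z\|=\|g\|+|h|^{1/r},\qquad tz=(tg,t^rh),\qquad x\cdot z=\gamma_g(x)+h,
\]
and let $Q=Q_G+rN$. By Theorem~\ref{approx}(a), every point of a curve of size $\delta$ starting at $x$ has the form $x\cdot z$ with $\|z\|\ls\delta$. Conversely, under \eqref{B} we have $d(x,x\cdot z)\ls\|z\|$ for small $z$ and for $x$ in a compact subset of $\Omega''$. By Theorem~\ref{approx}(b),
\begin{equation}\label{rem}
|c_i(x\cdot z)-Y_i\gamma_g(x)|\ls\|z\|^{r-s_i}.
\end{equation}

The lifted space is $\X=G\times\R^N$, with the fields $Y_i+X_i$. For $\bx=(g_0,x)\in\X$ put $\bx\cdot z=(g_0g,x\cdot z)$. The map $z\mapsto\bx\cdot z$ is a measure preserving bijection onto $\X$. We call its inverse $\Theta_\bx$, and we put $\rho(\bx,\by)=\|\Theta_\bx(\by)\|$.

\begin{lemma}\label{theta}
The function $\rho$ is equivalent to a quasidistance, and its balls of radius $t$ have measure $ct^Q$. For a Schwartz function $\varphi$ let $\mathcal K_t(\bx,\by)=t^{-Q}\varphi(t^{-1}\Theta_\bx(\by))$. If $\rho(\bx,\bx')+\rho(\by,\by')\le\eps t\le t$, then for every $m$
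\begin{equation}\label{ker}
|\mathcal K_t(\bx,\by)-\mathcal K_t(\bx',\by')|\le C_m\,\eps\,t^{-Q}\big(1+\rho(\bx,\by)/t\big)^{-m}.
\end{equation}
\end{lemma}

\begin{proof}
We have $(\bx\cdot z)\cdot z'=\bx\cdot(gg',h+h'+\beta)$, where
\[
\beta=\gamma_{g'}(\gamma_g(x)+h)-h-\gamma_{gg'}(x).
\]
By \eqref{bilip}, setting $h=0$ changes $\beta$ by $O(\min(|h|,\|g'\|,\|g'\||h|))$. So Theorem~\ref{approx}(c) yields
\[
|\beta|\ls\min(\|z\|,\|z'\|)\max(\|z\|,\|z'\|)^{r-1}.
\]
This gives the quasitriangle inequality. Taking $z'=(g^{-1},-h-\beta)$, it also gives $\rho(\by,\bx)\ls\rho(\bx,\by)$. Finally, move $\bx$ or $\by$ by at most $\eps t$. By the bound on $\beta$ and the homogeneity of the group law, each coordinate of weight $s$ of $t^{-1}\Theta_\bx(\by)$ changes by $O(\eps(1+\rho(\bx,\by)/t)^{s-1})$. The mean value theorem gives \eqref{ker}.
\end{proof}

Thus $\X$ is a space of homogeneous type. For functions on $\R^N$ let $M$ be the Hardy--Littlewood operator, and let
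\[
\M v(x)=\sup_{t>0}\int_{\|z\|\le1}|v(x\cdot tz)|\,dz .
\]
Both are bounded on $L^p(\ell^m)$ for $1<p,m<\infty$. For $\M$, apply the Fefferman--Stein inequality on $\X$ (see \cite{GLY}) to the functions $1_{\{\|g\|\le2R\}}v_k(x)$, keep only the points with $\|g\|\le R$ and the radii $t\le R$, and let $R\to\infty$.

Let $\langle z\rangle=(1+\mathcal P(z))^{1/m}$, where $\mathcal P$ is a polynomial, homogeneous of degree $m$ and positive for $z\neq0$. For $x\in\R^N$ and $0<R\le1$ define a weight on $\R^N$ by
\[
\omega_{x,R}(y)=R^{-Q}\int_G\big\langle R^{-1}(g,y-\gamma_g(x))\big\rangle^{-Q-1}dg .
\]
Then
\begin{equation}\label{push}
\int v\,\omega_{x,R}\,dy=\int\langle z\rangle^{-Q-1}v(x\cdot Rz)\,dz .
\end{equation}

\begin{lemma}\label{weight}
The weight $\omega=\omega_{x,R}$ satisfies $|X_i\omega|\ls R^{-s_i}\omega$. The quotient $\omega(y\cdot z)/\omega(y)$ and its inverse are $O((1+\|z\|/R)^{Q+1})$.
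\end{lemma}

\begin{proof}
The integral over $G$ of a $Y_i$-derivative vanishes. So we may compute $X_i\omega$ by applying $X_i+Y_i$ to the integrand. In the variables $z=(g,y-\gamma_g(x))$ this field is
\[
Y_i+\big(c_i(x\cdot z)-Y_i\gamma_g(x)\big)\cdot\nabla_h .
\]
The first assertion now follows from \eqref{rem}, since $|Y_i\langle z\rangle|\ls\langle z\rangle^{1-s_i}$ and $|\nabla_h\langle z\rangle|\ls\langle z\rangle^{1-r}$. The second follows from the quasitriangle inequality for $\rho$ and the right invariance of $dg$.
\end{proof}

\subsection{H\"ormander's condition and the control distance}

We use the asymptotic formula of \cite{RaSu}. For Lipschitz fields $X,Z$, as $(x,s,t)\to(x_0,0,0)$,
\begin{equation}\label{flows}
e^{-sZ}e^{-tX}e^{sZ}e^{tX}x=x+st\,(v+o(1)),
\end{equation}
where $v=v(x,s,t)$ lies in the convex hull of the essential limit values of $[X,Z]$ at $x_0$.

\begin{proof}[Proof of Theorem~\ref{char}(i)]
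Let $Z=X_{[J]}$ with $|J|<r$, and let $b$ be the same commutator of the $\xi_i$. The identity $[X,X']v=XX'v-X'Xv$ holds in distributions for Lipschitz $X,X',v$. Hence $Z^mc_\emptyset=c_{b^m}$ as long as $m|J|<r$, and this function is Lipschitz. Taylor's formula along the flow gives $e^{sZ}x=\gamma_{\exp(sb)}(x)+O(|s|^{r/|J|})$. By Theorem~\ref{approx}(a),
\begin{equation}\label{quasi}
|e^{sZ}x-y|\ls|s|^{r/|J|}\quad\text{for some }y\text{ with }d(x,y)\ls|s|^{1/|J|}.
\end{equation}

We claim that for $x$ near $x_0$, $|\nu|=1$ and small $\delta$ there is $y$ with
\begin{equation}\label{move}
d(x,y)\le C\delta,\qquad|y-x|\le C\delta^r,\qquad\nu\cdot(y-x)\ge c\delta^r .
\end{equation}
By compactness of the sphere, the neighborhood and the constant in (H) can be taken independent of $\nu$. Let $I$ be the word given by (H). If it is a single letter, follow its flow for time $\pm\delta^r$. If $|I|<r$, use \eqref{quasi} with $s=\pm\delta^r$. Otherwise $I=iJ$ and $|I|=r$. In this case apply \eqref{flows} to $X_i$ and $Z=X_{[J]}$, with
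\[
t=\eps^{-|J|}\delta^{s_i},\qquad s=\pm(\eps\delta)^{|J|}.
\]
Then $|st|=\delta^r$. Replacing the two flows of $Z$ by means of \eqref{quasi} causes an error $O(\eps^r\delta^r)$. A small fixed $\eps$ gives \eqref{move}.

To join $x$ to $x'$, take $\nu$ in the direction of $x'-x$ and $\delta^r=c'|x'-x|$, with $c'$ small. Then $|x'-y|\le(1-c'')|x'-x|$ for a fixed $c''>0$. Iterating and summing a geometric series, we get (B).
\end{proof}

It therefore suffices to prove Theorems \ref{Lp} and \ref{Sch} under (A) and (B).

\section{Littlewood--Paley theory}

Only (A) is used in this section. Throughout \S\S3--5 we write $\delta=2^{-k}$, $k\ge0$. We fix a large exponent $m_0$, depending only on $N,n,r$.

\subsection{Euclidean decomposition}

Let $\theta$ be a real even Schwartz function whose Fourier transform has compact support and equals $1$ near $0$. Put
\[
S_kv(x)=\int\theta(h)v(x+\delta^rh)\,dh,\qquad Pv(x)=\int(1+|h|)^{-m_0}v(x+\delta^rh)\,dh,
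\]
and $\Delta_0=S_0$, $\Delta_k=S_k-S_{k-1}$. For $1<p<\infty$, the $H^{\beta/r,p}$ norm of $v$ is equivalent to $\|(2^{k\beta}\Delta_kv)\|_{L^p(\ell^2)}$.

For $k\ge1$, we say that a bounded function $w$ \emph{has frequency} $\delta^{-r}$ if its spectrum lies in the support of the symbol of $\Delta_k$. Then $w=\int\vartheta(h)w(\cdot+\delta^rh)\,dh$ for a fixed Schwartz function $\vartheta$ with integral zero. In particular $|w|+\delta^r|\nabla w|\ls P|w|$.

We measure the oscillation of $v$ by
\[
o_k(v)(x)=\inf_{a\in\R}P|v-a|(x).
\]
The functions $P|v|$ and $o_k(v)$ change by a bounded factor on balls of radius $\delta^r$. Hence $P|v|\ls PP|v|$ and $o_k(v)\ls Po_k(v)$. For $v\in L^p$, write $v=\sum\Delta_lv$ and apply the mean value theorem to the terms with $l\le k$. This gives
\begin{equation}\label{osc}
o_k(v)\ls\sum_{l\ge0}\min\big(1,2^{(l-k)r}\big)\,M\Delta_lv .
\end{equation}

\begin{lemma}\label{comm}
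Let $B$ be the convolution with $b_\delta=\delta^{-rN}b(\cdot/\delta^r)$, where $b$ is a Schwartz function. Then
\begin{equation}\label{c1}
\delta^r|\nabla Bv|+|[X_i,B]v|+\delta^r|\nabla[X_i,B]v|\ls o_k(v).
\end{equation}
If $\int b=0$, then also $|Bv|\ls o_k(v)$. If $v,X_jv\in L^p$ with $p<\infty$, then
\begin{equation}\label{c2}
|X_j[X_j,B]v|\ls\delta^{-2}o_k(v)+o_k(X_jv).
\end{equation}
\end{lemma}

\begin{proof}
The kernel of $[X_i,B]$ is
\[
\mathcal K(x,y)=(c_i(x)-c_i(y))\cdot\nabla b_\delta(x-y)+\dv c_i(y)\,b_\delta(x-y).
\]
So the operators in \eqref{c1} annihilate constants, and their kernels are bounded by a multiple of the kernel of $P$. The same is true of $B$ if $\int b=0$. This proves the first two assertions, and also \eqref{c2} for $r=2$.

Let $r\ge3$, so that $c_{jj}$ is Lipschitz. The identity
\[
X_j(\dv c_j)=\dv c_{jj}-\operatorname{tr}\big((\nabla c_j)^2\big)
\]
holds for smooth fields. By mollification it holds in distributions for Lipschitz fields, so $X_j(\dv c_j)$ is bounded. Now
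\[
X_j[X_j,B]v=[X_j,B]X_jv+[X_j,[X_j,B]]v .
\]
By Friedrichs' lemma we may integrate by parts, and the double commutator has kernel $(X_j^x+X_j^y+\dv c_j(y))\mathcal K$. With $a=c_j(x)-c_j(y)$, the function $(X_j^x+X_j^y)\mathcal K$ equals
\[
(c_{jj}(x)-c_{jj}(y))\cdot\nabla b_\delta+\nabla^2b_\delta(a,a)+\dv c_j(y)\,a\cdot\nabla b_\delta+X_j(\dv c_j)(y)\,b_\delta .
\]
This is again bounded by a multiple of the kernel of $P$. The double commutator annihilates constants, and \eqref{c2} follows.
\end{proof}

\subsection{Averages along the group}

For a Schwartz function $\varphi$ on $G$ and $0<t\le1$ put
\[
\pi_t(\varphi)v(x)=\int_G\varphi(g)v(\gamma_{tg}(x))\,dg,\qquad\Pi_tv(x)=\int_G(1+\|g\|)^{-m_0}v(\gamma_{tg}(x))\,dg .
\]
Put also $\Lambda v(x)=\int\langle z\rangle^{-2Q-2}v(x\cdot\delta z)\,dz$. Like $P$, this operator depends on $\delta$. For $v\ge0$, the quasitriangle inequality gives
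\begin{equation}\label{slow}
\Lambda v(x\cdot\delta z)\ls\langle z\rangle^{2Q+2}\Lambda v(x).
\end{equation}
For $t=\eps\delta\le\delta$, it follows from this and from the definitions that
\begin{equation}\label{avg}
\Pi_tP\Lambda v\ls\Lambda v\ls\M v,\qquad\Pi_tPv\le C_\eps\Lambda v,\qquad\Pi_tPv\ls\M Mv .
\end{equation}
Only the constant $C_\eps$ depends on $\eps$. The last bound uses that $Pv$ changes by a bounded factor on balls of radius $t^r$.

\begin{lemma}\label{ibp}
For Lipschitz $v$,
\begin{align}
t^{s_i}\pi_t(\varphi)X_iv&=-\pi_t(Y_i\varphi)v+O(t^r\Pi_t|\nabla v|),\label{i1}\\
X_i\pi_t(\varphi)v&=\sum_{i'}t^{s_{i'}-s_i}\pi_t(\varphi_{ii'})X_{i'}v+O(t^{r_i}\Pi_t|\nabla v|),\label{i2}
\end{align}
where the $\varphi_{ii'}$ are Schwartz functions depending only on $\varphi$.
\end{lemma}

\begin{proof}
Apply $Y_i$ to $g\mapsto v(\gamma_{tg}(x))$, use Theorem~\ref{approx}(b), and integrate by parts on $G$. This gives \eqref{i1}.

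If $r=2$, then $Y_i=Y_i^R$. So $X_i\gamma_g=c_i\circ\gamma_g+O(\|g\|)$, which gives \eqref{i2}. If $r\ge3$, then $r_i=r-s_i$, and the second estimate in Theorem~\ref{approx}(b) gives
\[
t^{s_i}X_i\pi_t(\varphi)v=-\pi_t(Y_i^R\varphi)v+O(t^r\Pi_t|\nabla v|).
\]
Write $Y_i^R=\sum q_JY_{[J]}$ with polynomials $q_J$. All these fields are divergence free, so $Y_i^R\varphi=\sum Y_{[J]}(q_J\varphi)$. This has the form $\sum Y_{i'}\varphi_{ii'}$, and \eqref{i1} gives \eqref{i2}.
\end{proof}

Let $\mathcal S_0$ be the space of Schwartz functions on $G$ all of whose moments vanish. It is preserved by $Y_i$ and $Y_i^R$.

\begin{lemma}\label{Fol}
For every $\psi\in\mathcal S_0$ there is a Schwartz function $\zeta$ with $\int\zeta=0$ and $(\sum Y_j^2-Y_0)\zeta=\psi$.
\end{lemma}

\begin{proof}
The operator and its transpose are hypoelliptic, and $Q_G>2$. By \cite[Thm.~2.1]{Fo} there is a fundamental solution $\Gamma$, smooth off the identity and homogeneous of degree $2-Q_G$. Let $\zeta(g)=\int\psi(g')\Gamma(g'^{-1}g)\,dg'$. For large $g$, expand $\Gamma(g'^{-1}g)$ in $g'$ by Taylor's formula in the region $\|g'\|\le c\|g\|$. Since the moments of $\psi$ vanish, $\zeta$ decays rapidly. Right invariant derivatives fall on $\psi$, so $\zeta$ is a Schwartz function. Testing the equation against the coordinate function $g^{(0)}$ gives $\int\zeta=0$.
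\end{proof}

\subsection{Square functions and H\"older continuity}

Fix a real Schwartz function $\phi$ on $G$ whose Euclidean Fourier transform equals $1$ near $0$. Then $\eta(g)=\phi(g)-2^{-Q_G}\phi(\frac12g)$ belongs to $\mathcal S_0$, and $\pi_t(\phi)-\pi_{2t}(\phi)=\pi_t(\eta)$. Put $A_k=\pi_\delta(\phi)S_k$, $D_0=A_0$, and
\begin{equation}\label{Dk}
D_k=A_k-A_{k-1}=\pi_\delta(\eta)S_k+\pi_\delta(\phi-\eta)\Delta_k\qquad(k\ge1).
\end{equation}
A \emph{cancellative family} is a sequence $T_kv(x)=\int\varphi(z)v(x\cdot\delta z)\,dz$, $k\ge1$, where $\varphi$ is a Schwartz function with integral zero. The $D_k$, $k\geq1$, are an example.

\begin{proposition}\label{LP}
Let $1<p<\infty$ and $v\in L^p(\R^N)$, and let $(T_k)$ be a cancellative family.
\begin{enumerate}
\item[(i)] $\|(T_kv)\|_{L^p(\ell^2)}\ls\|v\|_p\ls\|(D_kv)_{k\ge0}\|_{L^p(\ell^2)}$.
\item[(ii)] $\|(T_kb\cdot A_kv)\|_{L^p(\ell^2)}\ls\|b\|_\infty\|v\|_p$.
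\item[(iii)] If $0<\alpha<1$ and $\|D_kv\|_\infty\le2^{-k\alpha}$ for all $k\ge0$, then $\|v\|_{C^\alpha_X}\ls1$.
\end{enumerate}
\end{proposition}

\begin{proof}
With $\bx$ in place of $x$, the same formulas define operators $\tilde T_k,\tilde A_k,\tilde D_k$ on $\X$. Their kernels satisfy \eqref{ker}. We have $\tilde T_k1=0$. Also $|\tilde T_k^*1|\ls2^{-k}$, because $\bx\mapsto\bx\cdot z$ has Jacobian $1+O(\|z\|)$ by \eqref{bilip}. The bounds $|\tilde D_01|,|\tilde D_0^*1|\ls1$ allow us to include $\tilde D_0$ as the member of index $0$.

By \eqref{ker} and Schur's test, the products $\tilde T_k\tilde T_l$, $\tilde T_k^*\tilde T_l$ and $\tilde T_k\tilde T_l^*$ have $L^2$ norm $O(2^{-|k-l|/2})$. The Cotlar--Stein lemma and Calder\'on--Zygmund theory on $\X$ \cite{CW} then give, uniformly over finite sums and signs,
\begin{equation}\label{CS}
\Big\|\sum_k\pm\tilde T_k\Big\|_{p\to p}\ls1,\qquad\Big\|\sum_k\tilde D_{k+l}\tilde D_k\Big\|_{2\to2}\ls2^{-|l|/4}.
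\end{equation}
The first bound for $p=2$, with the decay of the kernels, gives the Carleson condition
\[
\sum_{2^{-k}\le t}\int_B|\tilde T_kb|^2\ls\|b\|_\infty^2|B|\qquad\text{for balls $B$ of radius }t .
\]
Carleson's embedding theorem gives (ii) on $\X$ for $p=2$. By \eqref{ker}, the operator $v\mapsto(\tilde T_kb\cdot\tilde A_kv)$ has a standard $\ell^2$-valued kernel. So (ii) holds on $\X$ for all $p$.

These bounds pass to $\R^N$. Let $\chi_R(g)=R^{-Q_G/p}\chi(R^{-1}g)$. By Minkowski's inequality and dominated convergence, $\tilde T(\chi_R\otimes v)-\chi_R\otimes Tv\to0$ in $L^p(\X)$ as $R\to\infty$, for each of our operators $T$. Therefore (ii) and \eqref{CS} hold on $\R^N$. Khinchin's inequality gives the first half of (i), and the same bound for the adjoints.

For the second half, write $A_m^2=\sum_lR_l$, where $R_l$ is the sum of $D_{k+l}D_k$ over $0\le k,k+l\le m$. Let $\mathcal G=\|(D_kv)\|_{L^p(\ell^2)}$. By duality, $\|R_lv\|_p\ls\mathcal G\ls\|v\|_p$, for every $p$. Interpolation with \eqref{CS} gives $\|R_l\|_{p\to p}\ls2^{-c|l|}$ with $c>0$. Letting $m\to\infty$, we obtain
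\[
\|v\|_p\ls l_0\,\mathcal G+2^{-cl_0}\|v\|_p
\]
for every $l_0\ge1$. A large $l_0$ completes (i).

In (iii), $v$ is bounded and continuous, and $\|v-A_kv\|_\infty\ls\delta^\alpha$. For $\nu>0$ let
\[
H_\nu=\sup_{x,z}\frac{|v(x\cdot z)-v(x)|}{(\|z\|+\nu)^\alpha}<\infty .
\]
If $0<\|z\|\le\eps$, choose $k$ with $\eps\delta/2<\|z\|\le\eps\delta$. Applying \eqref{ker} to the function $v-v(x)$, we get $|A_kv(x\cdot z)-A_kv(x)|\ls\eps H_\nu(\delta+\nu)^\alpha$. Hence $H_\nu\le C_\eps+C\eps^{1-\alpha}H_\nu$. Fix $\eps$ small and let $\nu\to0$. Since $d(x,y)<t$ implies $y=x\cdot z$ with $\|z\|\ls t$, we get (iii).
\end{proof}

\section{The gain of Euclidean derivatives}

In this section we assume (A) and \eqref{B}.

\subsection{Estimates at a fixed frequency}

Fix $q\in(1,2)$. Let $w,w_1,\dots,w_n$ have frequency $\delta^{-r}$, and put
\[
U=|w|+\delta\sum|w_j|,\qquad e_j=X_jw-w_j,\qquad F=\sum X_jw_j+X_0w .
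\]
Thus $Lw=F+\sum X_je_j$. We say that a bounded function $E\ge0$ is an \emph{error bound} for $(w,w_j)$ if, for some $\lambda\in(0,1]$,
\begin{equation}\label{E}
\delta^2|F|+\sum_j\Big(\frac\delta\lambda\big(|e_j|+\delta^r|\nabla e_j|\big)+\lambda^{q-1}\delta^2|X_je_j|\Big)+1_{\R^N\setminus K}|w|\le PE .
\end{equation}
The parameter $\lambda$ is needed for $r=2$, where $e_j$ will be small but $X_je_j$ will not.

\begin{proposition}\label{key}
There is $k_0$ with the following property. For finitely many $k\ge k_0$ let $U_k$ be as above, with error bounds $E_k$. Then $\|U_k\|_\infty\ls\|E_k\|_\infty$. If $q<p<\infty$ and $U_k,E_k\in L^p$, then
\[
\|(U_k)\|_{L^p(\ell^2)}\ls\|(E_k)\|_{L^p(\ell^2)} .
\]
The constants do not depend on the set of indices $k$ or on the parameters $\lambda$.
\end{proposition}

\begin{proof}
We drop the index $k$. Put $\sigma=E+\delta\sum|w_j|$ and $V=U+E=|w|+\sigma$. Then $|w|+\delta^r|\nabla w|\ls PV$, and
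\begin{equation}\label{bern}
\delta\big(|w_j|+|X_jw|\big)+\delta^{r+1}\big(|\nabla w_j|+|\nabla X_jw|\big)\ls P\sigma .
\end{equation}
We write $t=\eps\delta$ with $0<\eps\le1$. Only the constants denoted $C_\eps$ depend on $\eps$.

\medskip
\emph{Step 1: a mean value inequality.} Let $\psi\in\mathcal S_0$, and let $\zeta$ be given by Lemma~\ref{Fol}. Repeated use of \eqref{i1} gives
\[
\pi_t(\psi)w=t^2\pi_t(\zeta)\Big(F+\sum X_je_j\Big)+O(\eps^r\Pi_tPV).
\]
The term $t^2\pi_t(\zeta)X_je_j$ is $O(\eps^2\lambda^{1-q}\Pi_tPE)$ by \eqref{E}. It is also $O(\eps\lambda\Pi_tPE)$, by \eqref{i1} and \eqref{E}. The geometric mean of the two factors is $\eps^{3/2}\lambda^{1-q/2}\le\eps^{3/2}$. Hence $|\pi_t(\psi)w|\ls\eps^{3/2}\Pi_tPV$.

We take $\psi=\eta$ and $\psi=Y_j\eta$, and use \eqref{i1} once more:
\[
|\pi_t(\eta)w|+\delta|\pi_t(\eta)X_jw|\ls\eps^{1/2}\Pi_tPV .
\]
Summing over the scales $2^{-m}t$, $m\ge1$, we find
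\begin{equation}\label{mv}
|w-\pi_t(\phi)w|+\delta|X_jw-\pi_t(\phi)X_jw|\ls\eps^{1/2}\Sigma_tV,
\end{equation}
where $\Sigma_t=\sum_{m\ge1}2^{-m/2}\Pi_{2^{-m}t}P$. With \eqref{bern} and \eqref{avg}, this gives
\begin{equation}\label{star}
V\le C_\eps\Lambda V+C(E+PE)+C\eps^{1/2}\Sigma_tV .
\end{equation}

In Steps 2 and 3, $\|\cdot\|$ is the norm of $L^q(\omega)$, where $\omega=\omega_{x_0,\mu\delta}$, $x_0\in\R^N$ and $1\le\mu\le1/\delta$. By Lemma~\ref{weight}, \eqref{bilip} and Minkowski's inequality, the operators $P,\Pi_t,\Sigma_t,\Lambda$ are bounded in this norm. These bounds, and all the constants in Steps 2 and 3, are independent of $x_0$ and $\mu$.

\medskip
\emph{Step 2: we show that}
\begin{equation}\label{poinc}
\|w\|\ls\|\sigma\| .
\end{equation}
First use \eqref{star} with a small fixed $\eps_0$, and put $\tau=(V-2C_{\eps_0}\Lambda V)_+$. Insert $V\le\tau+2C_{\eps_0}\Lambda V$ in the last term of \eqref{star}. Since $\Sigma_t\Lambda V\ls\Lambda V$, for $\eps_0$ small we get
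\[
\tau\le C(E+PE)+C\eps_0^{1/2}\Sigma_{\eps_0\delta}\tau .
\]
The function $\tau$ is bounded, so the last term can be absorbed in norm. Thus
\begin{equation}\label{tau}
V\le C\Lambda V+\tau,\qquad\|\tau\|\ls\|E\| .
\end{equation}

Now let $\eps$ be arbitrary, and put $\bar w=\pi_t(\phi)w$. For every Schwartz function $\varphi$ and every $i$,
\[
|\pi_t(\varphi)X_iw|\le C_\eps\delta^{-s_i}\Lambda\sigma .
\]
For $i\ge1$ this follows from \eqref{bern}. For $i=0$, write $X_0w=F-\sum X_jw_j$ and use \eqref{i1}. Since $r_i\ge1$ and $r_i+s_i\ge r$, the formulas \eqref{i2}, \eqref{tau} and \eqref{avg} give
\[
\delta^{s_i}|X_i\bar w|\le C_\eps\Lambda\sigma+C\eps\Pi_tPV\le C_\eps\Lambda(\sigma+\tau)+C\eps\Lambda V=:\mathcal H .
\]

Let $|h|\le1$. Suppose that $x$ or $x+\delta^rh$ lies in $K$. By \eqref{B}, for $k$ large the two points are joined by a curve of size $O(\delta)$. By \eqref{slow}, $\mathcal H\ls\mathcal H(x)$ near this curve. So the chain rule gives
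\[
|\bar w(x+\delta^rh)-\bar w(x)|\ls\mathcal H(x).
\]
If neither point lies in $K$, then $|w|\le PE$ at both. Combining the two cases with \eqref{mv} and \eqref{tau}, we get
\[
\sup_{|h|\le1}\|w(\cdot+\delta^rh)-w\|\le C\eps^{1/2}\|V\|+C_\eps\|\sigma\| .
\]
On the other hand $w=\int\vartheta(h)\big(w(\cdot+\delta^rh)-w\big)\,dh$. Split a large $h$ into steps of length at most $1$, and use Lemma~\ref{weight} and the decay of $\vartheta$. This bounds $\|w\|$ by a multiple of the supremum above. Since $V=|w|+\sigma$, a small $\eps$ gives \eqref{poinc}.

\medskip
\emph{Step 3: the energy estimate.} Let $\mathcal N=\|w\|+\delta\sum\|X_jw\|$. We show that
\begin{equation}\label{energy}
\delta^2\|X_jw\|^2\ls\mathcal N\|E\|+\mu^{-1}\mathcal N^2 .
\end{equation}
For $\nu>0$ let $W_\nu=(w^2+\nu^2)^{1/2}$ and $\Phi_\nu(w)=W_\nu^{q-2}w$. Then $\Phi_\nu'(w)\ge(q-1)W_\nu^{q-2}$. Let $X_i^*=-X_i-\dv c_i$. Integration by parts gives
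\begin{multline*}
\sum_j\int\omega\,\Phi_\nu'(w)|X_jw|^2=-\int\omega\,\Phi_\nu(w)Lw\\
+\sum_j\int(X_j^*\omega)\,\Phi_\nu(w)X_jw+\frac1q\int(X_0^*\omega)\,W_\nu^q .
\end{multline*}
By Lemma~\ref{weight}, $|X_i^*\omega|\ls(\mu\delta)^{-s_i}\omega$. By H\"older's inequality,
\[
\|X_jw\|^2\le\|W_\nu\|^{2-q}\int\omega\,W_\nu^{q-2}|X_jw|^2 .
\]
Let $\nu\to0$ and write $\Phi(w)=|w|^{q-2}w$. We obtain
\[
\delta^2\|X_jw\|^2\ls\mathcal N^{2-q}\Big(\delta^2\Big|\int\omega\,\Phi(w)Lw\Big|+\mu^{-1}\mathcal N^q\Big).
\]
It remains to show that $\delta^2|\int\omega\,\Phi(w)Lw|\ls\mathcal N^{q-1}\|E\|$. For the part $F$ of $Lw$ this is H\"older's inequality.

For the part $b=X_je_j$, let $\Psi_s=e^{sX_j}$ and write
\[
b=\frac{e_j\circ\Psi_{\lambda\delta}-e_j}{\lambda\delta}+\frac1{\lambda\delta}\int_0^{\lambda\delta}(b-b\circ\Psi_s)\,ds .
\]
For $|s|\le\lambda\delta$, both the Jacobian of $\Psi_s$ and the quotient $(\omega\circ\Psi_s)/\omega$ are $e^{O(\lambda)}$. So the first term has norm $O(\|e_j\|/(\lambda\delta))$, which is $O(\delta^{-2}\|E\|)$ by \eqref{E}. In the second term we move $\Psi_s$ onto $\omega\Phi(w)$ by a change of variables. The function $\Phi$ is H\"older continuous of exponent $q-1$, and $\|w\circ\Psi_{-s}-w\|\ls\lambda\mathcal N$. Therefore
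\[
\Big|\int\omega\,\Phi(w)(b-b\circ\Psi_s)\Big|\ls\lambda^{q-1}\mathcal N^{q-1}\|b\|\ls\delta^{-2}\mathcal N^{q-1}\|E\| .
\]
This proves \eqref{energy}.

\medskip
\emph{Step 4: conclusion.} By \eqref{poinc} and \eqref{E}, $\mathcal N\ls\delta\sum\|X_jw\|+\|E\|$. With \eqref{energy}, this gives
\[
\mathcal N^2\ls\|E\|^2+\mathcal N\|E\|+\mu^{-1}\mathcal N^2 .
\]
We fix $\mu$ so large that the last term is absorbed. We then choose $k_0$ so that $\mu2^{-k_0}\le1$ and \eqref{B} applies in Step 2. It follows that $\|V\|\ls\|E\|$. Since $x_0$ is arbitrary, \eqref{push} and H\"older's inequality give the pointwise bound
\[
\Lambda V\ls\big(\M(E^q)\big)^{1/q}.
\]
Insert this in \eqref{star} and use \eqref{avg}:
\[
V\le C_\eps\big(\M(E^q)\big)^{1/q}+CME+C\eps^{1/2}\M MV .
\]
Take norms in $L^\infty$ or in $L^p(\ell^2)$. In the second case use that $\M$ is bounded on $L^{p/q}(\ell^{2/q})$. For small $\eps$ the last term is absorbed.
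\end{proof}

\subsection{From one frequency to all frequencies}

For a function $u$ we write from now on
\[
U_k=|\Delta_ku|+2^{-k}\sum_j|\Delta_kX_ju| .
\]

\begin{theorem}\label{gain}
Let $1<p\le\infty$. Let $u$ have compact support in $\Omega''$, let $f=Lu$, and suppose that $\|u\|_p+\sum\|X_ju\|_p+\|f\|_p\le1$.
\begin{enumerate}
\item[(i)] $\|U_k\|_p\ls4^{-k}$.
\item[(ii)] If $p<\infty$, then $\|u\|_{H^{2/r,p}}+\sum\|X_ju\|_{H^{1/r,p}}\ls1$.
\item[(iii)] Let $p=\infty$, and let $\alpha$ and the fields be as in Theorem~\ref{Sch}. If $\|\Delta_kf\|_\infty\le2^{-k\alpha}$ for all $k$, then $\|U_k\|_\infty\ls2^{-k(2+\alpha)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $1<q<\min(p,2)$ and put $\kappa=1-1/q$. The indices $k<k_0$ are harmless. For $k\ge k_0$ take $w=\Delta_ku$ and $w_j=\Delta_kX_ju$. Then
\[
e_j=[X_j,\Delta_k]u,\qquad F=\Delta_kf+\sum[X_j,\Delta_k]X_ju+[X_0,\Delta_k]u .
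\]
Outside $K$ we have $|w|\ls\delta^3P|u|$, by the rapid decay of $\theta$. Choose $\lambda=\delta^{1/q}$. By Lemma~\ref{comm}, an error bound is
\[
E_k=C\Big(\delta^2|\Delta_kf|+\delta^\kappa o_k(u)+\delta^2\sum o_k(X_ju)+\delta^3P|u|\Big).
\]

Suppose that $\|U_k\|_p\ls\delta^\beta$ for all $k$, with $0\le\beta<2$. This is true for $\beta=0$. Then $\|o_k(u)\|_p\ls\delta^\beta$, trivially if $\beta=0$ and by \eqref{osc} otherwise. Proposition~\ref{key} improves the exponent to $\min(2,\beta+\kappa)$. Finitely many steps give (i).

By (i) and \eqref{osc},
\begin{equation}\label{oscb}
\|o_k(u)\|_p\ls(k+1)\delta^2,\qquad\|o_k(X_ju)\|_p\ls\delta .
\end{equation}
So $4^kE_k$ is $C|\Delta_kf|$ plus a term of $L^p$ norm $O((k+1)2^{-k\kappa})$. If $p<\infty$, Proposition~\ref{key} and monotone convergence give $\|(4^kU_k)\|_{L^p(\ell^2)}\ls1$. This is (ii).

In case (iii), \eqref{oscb} gives $\|E_k\|_\infty\ls\delta^{2+\alpha}+\delta^\kappa\|o_k(u)\|_\infty$. If $r\ge3$, then \eqref{osc} lets us continue the iteration up to the exponent $2+\alpha<r$.

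If $r=2$, we get $\|U_k\|_\infty\ls\delta^{2+\beta}$ for some $\beta\in(0,\alpha]$. So $u\in C^{1,\beta/2}$ and $o_k(u)\ls\delta^2$. Let $b_\delta$ be the kernel of $\Delta_k$. For any first order partial derivative $\partial$,
\[
\partial e_j(x)=\partial c_j(x)\cdot\Delta_k\nabla u(x)+\int\partial b_\delta(x-y)\,(c_j(x)-c_j(y))\cdot\nabla u(y)\,dy .
\]
The first term is $O(\delta^\beta)$. In the integral, replace $c_j(x)-c_j(y)$ by $\nabla c_j(x)(x-y)$ and $\nabla u(y)$ by $\nabla u(x)$. The error is $O(\delta^\beta)$, and the new integral vanishes because $\int b_\delta=0$. Hence $|X_je_j|\ls\delta^\beta$. With $\lambda=\delta^{1-\alpha}$, the constant $C\delta^{2+\beta'}$ is now an error bound, where
\[
\beta'=\min\big(\alpha,\ \beta+(q-1)(1-\alpha)\big).
\]
Finitely many steps give (iii).
\end{proof}

\section{Estimates on the second order derivatives}

\subsection{A representation formula}

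This subsection uses only (A). Put
\[
\mathcal E_k(u)=\delta^{-2}o_k(u)+\delta^{-1}\sum_jo_k(X_ju),\qquad\mathcal F_k=\sum_{l\ge0}2^{-|k-l|}4^lMU_l .
\]

\begin{proposition}\label{rep}
For each word with $|I|\le2$ there is a cancellative family $(T_k^I)$ with the following property. If $X_Ju\in L^p$ for all $|J|\le2$, then for $k\ge1$
\begin{equation}\label{rep0}
|D_kX_Iu-\delta^{2-|I|}T_k^ILu|\ls\delta^{2-|I|}\,\Pi_\delta\mathcal E_k(u).
\end{equation}
If $|I|=2$ and $r\ge3$, the left side is $O(\M\mathcal F_k)$. If $|I|=2$ and $r=2$, it is bounded by a multiple of
\begin{equation}\label{rep2}
\M M\mathcal F_k+|A_k\nabla u|\,\big(\delta+|D_kc_I|+|T_k^ILc_\emptyset|\big).
\end{equation}
Finally, $|D_0X_Iu|\ls\M M(|u|+\sum|X_ju|)$.
\end{proposition}

\begin{proof}
Let $B$ be $S_k$ or $\Delta_k$. By \eqref{c1} and \eqref{i1},
\begin{equation}\label{i3}
\delta^{s_i}\pi_\delta(\varphi)BX_iv=-\pi_\delta(Y_i\varphi)Bv+O(\Pi_\delta o_k(v)).
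\end{equation}
For $k=0$ this gives the last assertion.

Let $k\ge1$, and apply \eqref{i3} with $v=u$ and $v=X_ju$. Since $|\Delta_kv|\ls o_k(v)$, the second term of \eqref{Dk} contributes only an error. So
\[
\delta^{|I|}D_kX_Iu=\pi_\delta(\psi)S_ku+O(\delta^2\Pi_\delta\mathcal E_k(u)),
\]
where $\psi\in\mathcal S_0$ is the transpose of $Y_I$ applied to $\eta$. Take $\zeta$ from Lemma~\ref{Fol} and put $T_k^I=\pi_\delta(\zeta)S_k$. By \eqref{i3} again,
\[
\delta^2T_k^ILu=\pi_\delta(\psi)S_ku+O(\delta^2\Pi_\delta\mathcal E_k(u)).
\]
This proves \eqref{rep0}. If $r\ge3$, then $\mathcal E_k(u)\ls\mathcal F_k$ by \eqref{osc}. Hence $\Pi_\delta\mathcal E_k(u)\ls\Pi_\delta P\mathcal E_k(u)\ls\M\mathcal F_k$.

Let $r=2$ and $|I|=2$. In this case we must first subtract a linear function from $u$. From \eqref{osc}, Lemma~\ref{comm} and $u=\sum\Delta_lu$ we get
\begin{equation}\label{four}
\delta^{-2}|u-S_ku|+\delta^2|\nabla^2S_ku|+\delta^{-1}o_k(X_ju)+\delta|X_j\nabla S_ku|\ls\mathcal F_k .
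\end{equation}
For the last term we used $X_j\nabla S_ku=\nabla S_kX_ju+[X_j,\nabla S_k]u$, which bounds it by $C\delta^{-1}(o_k(X_ju)+o_k(u))$.

Fix $x$. Let $a=A_k\nabla u(x)$, and let $\ell$ be the linear function with gradient $a$. The proof of \eqref{rep0} applies to $u-\ell$. Moreover $X_I\ell=a\cdot c_I$, $L\ell=a\cdot Lc_\emptyset$ and $o_k(X_j\ell)\ls\delta^2|a|$. By \eqref{four} and \eqref{avg}, the bound \eqref{rep2} will follow from
\begin{equation}\label{aff}
\delta^{-2}\,\Pi_\delta o_k(S_ku-\ell)(x)\ls\Lambda\mathcal F_k(x).
\end{equation}

Put $W(z)=\nabla S_ku(x\cdot\delta z)$ for $z\in\R^{n+1+N}$. Then $a=\int(\phi\otimes\theta)W$. By \eqref{rem} and \eqref{four},
\[
|\nabla W(z)|\ls\langle z\rangle\,\mathcal F_k(x\cdot\delta z).
\]
We use the Euclidean Poincar\'e inequality
\[
\int(1+|y|)^{-m}|v-v_0|\,dy\ls\int(1+|y|)^{1-m}|\nabla v|\,dy,
\]
where $v_0$ is the mean of $v$ on the unit ball and $m$ exceeds the dimension. Applied in the variable $h$, it bounds the left side of \eqref{aff} by a multiple of
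\[
\int(1+\|g\|)^{-m_0}(1+|h|)^{1-m_0}|W(z)-a|\,dz .
\]
We apply it again, in the variable $z$, noting that $|a-W_0|\le\int|\phi\otimes\theta||W-W_0|$. Since $m_0$ is large, this gives \eqref{aff}.
\end{proof}

\begin{theorem}\label{univ}
Assume only (A), and let $1<p<\infty$. If $u\in H^{2/r,p}$, $X_ju\in H^{1/r,p}$ and $Lu\in L^p$, then
\[
\sum_{|I|=2}\|X_Iu\|_p\ls\|Lu\|_p+\|u\|_{H^{2/r,p}}+\sum_j\|X_ju\|_{H^{1/r,p}} .
\]
\end{theorem}

\begin{proof}
Normalize the right side to be $1$. Then $\|(\mathcal F_k)\|_{L^p(\ell^2)}\ls1$. If $r=2$, we also have $\|\nabla u\|_p\ls1$, and the functions $c_I$ and $Lc_\emptyset$ in \eqref{rep2} are bounded. So if all the $X_Iu$ are known to lie in $L^p$, the estimate follows from Propositions \ref{rep} and \ref{LP}(i),(ii).

In general we apply this case to $S_ku$. We have $\|o_k(u)\|_p\ls\delta^2$, because $2/r\le1$. By Lemma~\ref{comm},
\[
LS_ku=S_kLu+[X_0,S_k]u+\sum_j\big([X_j,S_k]X_ju+X_j[X_j,S_k]u\big)
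\]
is bounded in $L^p$ uniformly in $k$. The function $[X_j,S_k]u$ is $O(\delta^2)$ in $L^p$ and $O(\delta^{2-r})$ in $W^{1,p}$, hence $O(\delta)$ in $H^{1/r,p}$. So $X_jS_ku$ is bounded in $H^{1/r,p}$. Therefore $\|X_IS_ku\|_p\ls1$. Finally $S_ku\to u$ and $X_jS_ku\to X_ju$ in $L^p$, so $X_IS_ku\to X_Iu$ in distributions.
\end{proof}

\subsection{Local $L^p$ and Schauder estimates}

For $\chi\in C_0^\infty(\Omega'')$ the function $L\chi$ is bounded, and
\begin{equation}\label{cut}
L(\chi u)=\chi f+2\sum X_j\chi\,X_ju+uL\chi .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Lp}]
Suppose that $u,X_ju\in L^m_{loc}$ with $1<m\le p$. Apply Theorem~\ref{gain}(ii) to $\chi u$. By Sobolev's embedding, $1/m$ can be lowered by a fixed amount. Since $\Omega''$ is arbitrary, finitely many steps give $u,X_ju\in L^p_{loc}(\Omega)$. Theorems \ref{gain}(ii) and \ref{univ}, applied to $\chi u$, now give the required estimate with the extra term $\sum\|X_ju\|_{L^p(\operatorname{supp}\chi)}$ on the right.

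To remove this term, let $\Omega_t$, $1\le t\le2$, be the $ct$-neighborhood of $\Omega'$, with $c$ so small that $\Omega_2\Subset\Omega''$. Put $\psi(t)=\sum\|X_ju\|_{L^p(\Omega_t)}$. Taylor's formula for the flow of $X_j$ on $L^p$ gives
\[
\|X_jv\|_p\ls\eps\|X_j^2v\|_p+\eps^{-1}\|v\|_p\qquad(0<\eps\le1).
\]
Take $v=\chi u$, where $\chi=1$ on $\Omega_t$ and $\chi$ is supported in $\Omega_{t+s}$. Let $\eps$ be a small multiple of $s$. By \eqref{cut} and the estimate just proved,
\[
\psi(t)\le\tfrac14\psi(t+s)+C\|f\|_{L^p(\Omega'')}+Cs^{-1}\|u\|_{L^p(\Omega'')} .
\]
Iteration with $s=\frac12,\frac14,\dots$ gives $\psi(1)\ls\|f\|_{L^p(\Omega'')}+\|u\|_{L^p(\Omega'')}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Sch}]
By Theorem~\ref{Lp} with large $p$, the functions $u,X_ju$ are locally bounded, and $X_Iu\in L^p_{loc}$ for $|I|=2$. Normalize the right side of the estimate to be $1$, and let $v=\chi u$.

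By \eqref{cut}, $Lv$ is bounded. So \eqref{oscb} and \eqref{rep0} give $\|D_kX_Iv\|_\infty\ls(k+1)2^{-k}$ for $|I|\le1$. By Proposition~\ref{LP}(iii), and since $\chi$ is arbitrary, $u$ and $X_ju$ are bounded in $C^\alpha_X$ on compact subsets of $\Omega''$.

The function $L\chi$ is $\alpha$-H\"older continuous in the Euclidean sense, hence with respect to $d$. Thus $Lv$ is bounded in $C^\alpha_X$, and it has compact support in $\Omega''$. By \eqref{B}, $|Lv(x\cdot z)-Lv(x)|\ls\|z\|^\alpha$ for all $x,z$. Consequently
\[
\|\Delta_kLv\|_\infty+\|T^I_kLv\|_\infty\ls2^{-k\alpha}.
\]
Theorem~\ref{gain}(iii), applied to $v$, gives $\|\mathcal F_k\|_\infty\ls2^{-k\alpha}$. If $r=2$, it also shows that $\nabla v$ is bounded. In that case $c_I$ and $Lc_\emptyset$ are $\alpha$-H\"older continuous for $|I|=2$, so \eqref{rep2} is $O(2^{-k\alpha})$. In all cases Proposition~\ref{rep} gives $\|D_kX_Iv\|_\infty\ls2^{-k\alpha}$ for $|I|=2$. Proposition~\ref{LP}(iii) completes the proof.
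\end{proof}

\section{Local solvability and sharpness}

\subsection{Local solvability}

In this subsection and the next, the norm $\|\cdot\|$ of a function is that of $L^2(\R^N)$. Let $\delta>0$ be small. For $b_0,\dots,b_n\in L^2$ there is a weak solution of
\begin{equation}\label{res}
(1-\delta^2L)w=b_0+\delta\sum X_jb_j\quad\text{with}\quad\|w\|+\delta\sum\|X_jw\|\ls\sum\|b_i\|,
\end{equation}
which depends linearly on the data. Indeed, the divergences of the fields are bounded, so the form of $1-\delta^2L-\eps\Delta$ is coercive on $H^1$. The Lax--Milgram lemma gives solutions satisfying the bound uniformly in $\eps$. We take a weak limit of the solution operators along a sequence $\eps\to0$.

\begin{proof}[Proof of Corollary~\ref{solv}]
We may assume that the given point lies in $\Omega''$. Fix $\delta$, and let $Rb_0$ be the solution of \eqref{res} with $b_j=0$. Then $LRb_0=\delta^{-2}(Rb_0-b_0)$. By Theorem~\ref{Lp}, $R$ maps $L^2$ boundedly into $L^m$ near the point, for some $m>2$. So $1_BR1_B$ has norm less than $1$ on $L^2$ if the ball $B$ is small. Solve $1_BRb_0-b_0=\delta^2f$ in $L^2(B)$ and take $u=Rb_0$.
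\end{proof}

\subsection{Necessity of the metric condition}

\begin{proof}[Proof of Theorem~\ref{char}(ii)]
We work near a point of $\Omega''$. Let $v$ be Lipschitz and supported near this point, and put $\mathcal R=\delta^2\|v\|+\sum\delta^{s_i}\|X_iv\|$. Solve \eqref{res} with $b_i=\delta^{s_i}X_iv$. Then $L(v+w)=\delta^{-2}w$. Let $\chi$ be a fixed cutoff function equal to $1$ on the support of $v$. The hypothesis gives $\|\chi(v+w)\|_{H^{2/r,2}}\ls\delta^{-2}\mathcal R$. Since $v=\chi(v+w)-\chi w$ and $\|w\|\ls\mathcal R$,
\begin{equation}\label{transl}
\|v(\cdot+h)-v\|\ls\mathcal R\qquad\text{for }|h|=\delta^r .
\end{equation}

Let $\mu$ be a large power of $2$, and let $\mu^2\delta$ be small. Fix $x$. Let $\mathcal T(y)$ be the infimum of the times needed to go from $x$ to $y$ with velocities
\[
\sum a_ic_i+e,\qquad|a_i|\le(\mu\delta)^{s_i},\quad|e|\le\mu^{-2}\delta^r .
\]
The function $\mathcal T$ is Lipschitz, and $|X_i\mathcal T|\le(\mu\delta)^{-s_i}$. Put $V_m=\{\mathcal T<m\}$. By Theorem~\ref{approx}(a) and Gronwall's lemma,
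\[
\{x\cdot z:\|z\|\le c\delta/\mu\}\subset V_2\subset V_\mu\subset\{x\cdot z:\|z\|\le C\mu^2\delta\}.
\]
By Lemma~\ref{weight}, the weight $\omega_{x,\mu^2\delta}$ is comparable to a constant on $V_\mu$. By \eqref{push}, its total mass is bounded, and its mass on $V_2$ is at least $c\mu^{-3Q}$. Hence $|V_\mu|\ls\mu^{3Q}|V_2|$. If $\mu$ is large, there is therefore a power of two $m\in[4,\mu]$ with $|V_m|\le2^{4Q}|V_{m/2}|$.

Take $v=(m-\mathcal T)_+$. Then $\|v\|\ge|V_{m/2}|^{1/2}$, and so $\mathcal R\ls\mu^{-1}\|v\|$. Let $|h|=\delta^r$. If $\mu$ is large, \eqref{transl} gives $\|v(\cdot+h)-v\|<\|v\|$. So there is $y\in V_\mu$ with $y+h\in V_\mu$.

Take controls leading from $x$ to $y$ and to $y+h$, and delete the terms $e$. Let $\Psi,\Psi'$ be the resulting flow maps. By Gronwall's lemma,
\[
|\Psi'(x)-\Psi(x)-h|\ls\mu^{-1}|h|,\qquad\operatorname{Lip}(\Psi^{-1}-\mathrm{id})\ls\mu^2\delta .
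\]
Fix $\mu$ large. For all small $h$, the point $x'=\Psi^{-1}(\Psi'(x))$ satisfies
\[
|x'-(x+h)|\le\tfrac12|h|,\qquad d(x,x')\le2\mu^2|h|^{1/r}.
\]
Iteration gives (B).
\end{proof}

\subsection{Examples}\label{examples}

In the following examples $X_0=0$, and $\beta$ is a nonzero function in $C_0^\infty(1,2)$.

\medskip
\noindent\emph{1. The class $W^{r-1,\infty}$ cannot be replaced by $\bigcap_{m<\infty}W^{r-1,m}$.} In $\R^2$ take $X_1=\partial_x$, $X_2=x^{r-1}\partial_y$ and $X_3=b(x)\partial_y$, where
\[
b(x)=\sum_{k\ge1}2^{-k(r-1)}\beta(2^kx)\sin(k2^kx).
\]
The derivative $b^{(r-1)}$ is $O(|\log x|^{r-1})$ as $x\to0^+$, so $b\in W^{r-1,m}$ for all $m<\infty$. The smooth fields $X_1,X_2$ alone satisfy H\"ormander's condition of step $r$. For $u_k=\beta(2^kx)\beta(y)\cos(2^{kr}y)$ and large $k$,
\[
\|Lu_k\|_p\le C4^k\|u_k\|_p,\qquad\|[X_1,X_3]u_k\|_p\ge ck4^k\|u_k\|_p .
\]
So the bound for the second derivatives in \eqref{RS} fails, for every $r\ge2$ and every $p$.

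\medskip
\noindent\emph{2. A rank condition almost everywhere cannot replace (H).} Let $X_1=\partial_x$ and $X_2=b(x)\partial_y$, where $b$ is a sawtooth function with $|b'|=1$ a.e.\ and $|b(x)|\le e^{-1/|x|}$. Then (A) holds with $r=2$, and $X_1,[X_1,X_2]$ are orthonormal a.e. But $u_k=\beta(2kx)\beta(y)\cos(e^ky)$ satisfies $\|Lu_k\|_p\le Ck^2\|u_k\|_p$. So there is no gain of any positive order.

\medskip
\noindent\emph{3. The extra hypothesis in Theorem~\ref{Sch} for $r=2$ is needed.} In $\R^3$ let $X_1=\partial_x$ and $X_2=\partial_y+b(x)\partial_t$, with $1\le b'\le2$. The function $u=t$ solves $Lu=0$, and $X_1X_2u=b'(x)$. This is locally in $C^\alpha_X$ only if $b\in C^{1,\alpha}_{loc}$.

\end{document}
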